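# Exact Volatility of the Crowded Minority Game with Stochastic Strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the standard deviation ('volatility') of the Minority Game with stochastic strategies in the crowded limit, keeping the original one-point scoring and the real history. When strategies are picked with Boltzmann weights, we obtain an explicit formula for every memory and every number of strategies. It covers the passage from worse-than-random to better-than-random, and it is the same for real and random histories. When each of the $N$ agents instead uses the worse of two strategies with a fixed probability $\theta$, we prove that the smallest volatility attainable at large memory is $\sqrt{N/8}$. For random histories we also locate this minimum and find the exact curve between it and $\theta=1/2$. The results are proved from the microscopic rules, with no closure assumption.

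&nbsp;

Adaptive traders who all try to avoid the majority can produce larger fluctuations than traders who toss coins. The Minority Game (MG) of Challet and Zhang [1] isolates this effect. An odd number $N$ of agents bid $\pm1$ at each timestep $t$. The bids sum to $A_t$, and the winning side is $b_t=-\operatorname{sgn}A_t$. The agents see one of $P=2^m$ histories $\mu_t$. The *real* history is the string of the last $m$ winning sides, while *random* histories [2] are drawn independently and uniformly. Each agent holds $s\ge2$ strategies, drawn independently and uniformly from $\{\pm1\}^P$. Scores start at zero, and a strategy gains a point for a right prediction and loses one for a wrong prediction. The volatility $\sigma$ is the standard deviation over time of the number of agents bidding $+1$. Coin-tossing gives $\sigma^2=N/4$.

For $P\ll N$ the agents form large crowds, and $\sigma$ is far above this value. Cavagna et al. [3] observed numerically that noise in the choice of strategy can push $\sigma$ below it. Hart et al. [4,5] explained this by the cancellation of crowds against anticrowds. Their theory multiplies $\sigma$ by $1-2\theta$. It needs a distribution of anticorrelated ranks as input, and it breaks down near $\theta=1/2$, a point which they treat separately.

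Later work used continuum-time [6] and generating-functional [7–9] methods, mostly with random histories and payoffs linear in $A_t$. These methods locate the phase transition, but their stationary crowded-phase volatilities rest on approximations or numerical solution. For the noiseless game there are Markov-chain treatments [10], and simulations show that real histories change the volatility [11]. To our knowledge, the stationary volatility of the noisy crowded game has not been derived exactly under the original rules. Here we derive it for Boltzmann noise and determine its minimum for constant $\theta$.

All scores are encoded in one vector $x_t\in\mathbb Z^P$. Strategy $a$ has score $a\cdot x_t$, where

$$x_0=0,\qquad x_{t+1}=x_t+b_t\,\mathbf e_{\mu_t}. \tag{1}$$

Real histories walk on the de Bruijn graph [12]. In a stretch of $\ell$ steps, let history $\mu$ be visited $v_\mu$ times and let $x_\mu$ change by $d_\mu$. The edge leaving $\mu$ with outcome $b$ is then used $(v_\mu+bd_\mu)/2$ times. Balancing arrivals and departures gives

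$$v=Kv+Bd+\mathbf e_{\rm start}-\mathbf e_{\rm end}. \tag{2}$$

Here $(Kv)_\nu$ is the mean of $v$ over the two predecessors of $\nu$, and $(Bd)_\nu$ is the corresponding mean of $d$ times the last bit of $\nu$. The entries of $Bd$ sum to zero, and $K^m$ replaces a vector by its overall mean. Iterating Eq. (2) $m$ times therefore gives

$$|v_\mu-\ell/P|\le m(\|d\|_\infty+1). \tag{3}$$

Conversely, for any integer vector $d$, the vector $v=c\mathbf 1+\sum_{j<m}K^jBd$ solves $v=Kv+Bd$. For a large integer $c$ its edge counts are positive rationals. Clearing denominators and applying Euler's theorem gives a closed path, from any history, that visits every history and changes $x$ by a positive multiple of $d$. We call this a *$d$-circuit*.

We now state the results. The long-time limit is taken first, followed by $N\to\infty$ at fixed $m$. Brackets $\langle\cdot\rangle$ denote a time average along any sequence of times on which the averages concerned converge, so our statements cover both upper and lower limits. Let $\Phi$ be the standard Gaussian distribution function, and put

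$$\psi=2\Phi-1,\qquad D=\sqrt{N(1-1/s)},\qquad \omega_\mu=\frac1{sD}\sum_{i=1}^N\sum_{k=1}^s a_{ik}^\mu .$$

The quenched biases $\omega_\mu$ converge in law to independent Gaussians of variance $1/(s-1)$.

**Result 1.** *Fix $m$, $s$ and $g>0$. Let each agent pick strategy $a$ with probability proportional to $e^{a\cdot x/T}$, where $T=D/g$. Define a probability distribution $\pi_\omega$ on $\mathbb Z$ by*

$$\frac{\pi_\omega(k+1)}{\pi_\omega(k)}=\frac{\Phi(-\omega-gk)}{\Phi(\omega+gk+g)}, \tag{4}$$

*and let $Y$ equal $\omega_\mu+gk$ with probability $\pi_{\omega_\mu}(k)/P$. For both real and random histories,*

$$\sigma^2=\frac N4\Big(1-\frac1s\Big)\big(1+\operatorname{Var}Y\big)+o(N) \tag{5}$$

*in probability. The long-run distribution of $A_t/D$ approaches that of $Y$ plus an independent standard Gaussian. For an absolute constant $C$,*

$$g^2/4\le\operatorname{Var}Y\le C(g+g^2). \tag{6}$$

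The game is thus worse than random when $g>2/\sqrt{s-1}$ and better than random when $g$ is small. The crossover occurs at temperatures of order $\sqrt N$.

**Result 2.** *Let $s=2$. Let each agent use her worse strategy with probability $\theta$, tossing a fair coin when the scores tie, and write*

$$1-2\theta=\zeta\sqrt{\frac{\pi P}{2N}}. \tag{7}$$

*The following hold for both real and random histories.*

*(a) For every $m$ and every choice of $\theta=\theta(N)\in[0,1/2]$, we have $\sigma^2\ge N/8-o(N)$ in probability.*

*(b) At $\zeta=1-m^{-4}$ we have $\sigma^2\le(1+C/m)N/8$, with probability tending to one as $N\to\infty$ and then $m\to\infty$.*

**Result 3.** *In the same game with random histories, fix $0<\zeta<1$. As $N\to\infty$ and then $m\to\infty$,*

$$\frac{8\sigma^2}N\to1+\mathbb E\,\eta^2,\qquad\text{where}\quad \eta+\gamma\psi(\eta)=Z,\quad \gamma^2\,\mathbb E\,\psi(\eta)^2=\zeta^2, \tag{8}$$

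*in probability. Here $Z$ is a standard Gaussian and $\gamma>0$. For fixed $\zeta>1$, the ratio $8\sigma^2/N$ stays above $1+c(\zeta)$ with probability tending to one, for some $c(\zeta)>0$.*

As $\gamma$ increases, $|\eta|$ decreases and $|Z-\eta|$ increases. Hence $\gamma$ is unique, and the limit in Eq. (8) falls from 2 to 1 as $\zeta$ rises from 0 to 1. The volatility therefore has a true minimum in $\theta$. Its position $\zeta=1$ agrees with the small-$P/N$ end of the critical line found in Ref. [7] for the batch game with linear payoffs.

The proofs use standard martingale estimates and two further facts. Positive constants $c,C$ may change from line to line.

- *Berry–Esseen* [13]. Consider a sum of independent centred variables bounded by $L$, with total variance $v^2$. Its distribution function is within $CL/v$ of the matching Gaussian one uniformly, and within $CL$ in $L^1$.
- *Littlewood–Offord* [14]. In a sum with independent fair signs, suppose that $k$ coefficients have modulus at least $L$. Then any interval of length $jL$ has probability at most $C(j+1)/\sqrt k$.

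We start with the proof of Result 1, in which constants may depend on $m,s,g$. There are finitely many $s$-tuples of strategies, and the number of agents holding each differs from its mean by $O(\sqrt N)$ in probability. Fix an allocation obeying such a bound. Let $\beta^\mu(x)$ be the mean bid of an agent with a given tuple, and let $\bar\beta^\mu$ be its average over tuples. The derivative $\partial\beta^\mu/\partial x_\nu$ is $1/T$ times the covariance of $a^\mu$ and $a^\nu$ under her choice probabilities. Since $\bar\beta^\mu(0)=0$,

$$\mathbb E[A\mid x,\mu]/D=\omega_\mu+(N/D)\,\bar\beta^\mu(x)+O(\min\{1,\|x\|/T\}). \tag{9}$$

At $x=0$ the covariance averages to $(1-1/s)\delta_{\mu\nu}$. For $\|x\|_\infty\le\log N$, Taylor expansion therefore makes Eq. (9) equal to $\omega_\mu+gx_\mu+o(1)$. The conditional variance of $A$ is then $D^2(1+o(1))$.

We must show that the game stays in this region. By symmetry, $\bar\beta^\mu$ vanishes whenever $x_\mu=0$. Each $\beta^\mu$ is nondecreasing in $x_\mu$, with slope at most $1/T$. Keeping only those tuples whose strategies agree everywhere except at $\mu$ gives the lower bound in

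$$c\min\{|x_\mu|,\sqrt N\}\le \operatorname{sgn}(x_\mu)\,(N/D)\,\bar\beta^\mu(x)\le C|x_\mu| .$$

The conditional variance of $A$ is always at most $N$. By Chebyshev's inequality, once $|x_\mu|$ exceeds a fixed constant, each visit to $\mu$ moves it toward zero with probability at least $2/3$. This holds whatever the other coordinates are.

Comparison with a reflecting biased walk has two consequences. The long-run fraction of steps with $|x_{\mu_t}|\ge k$ is at most $C2^{-k}$, and $x_t=o(t)$ almost surely. By Eq. (3), every real history then has frequency $1/P$, just as random histories do.

Next suppose that $|x_\nu|>k$ at time $t$. Let $t'<t$ be the last step at which the visited coordinate had modulus at least $k$. Between $t'$ and $t$, history $\nu$ does not occur and no coordinate changes by more than $2k$. For real histories, Eq. (3) gives $t-t'\le Ck$. For random histories, $t-t'$ is at most the time needed after $t'$ to see all histories, which has bounded mean. In both cases the fraction of steps with $\|x\|_\infty>k$ is at most $Ck2^{-k}$.

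On all but a fraction $o(1)$ of the steps, Berry–Esseen now shows that $A/D$ is asymptotically Gaussian with mean $\omega_\mu+gx_\mu$ and unit variance. The coordinate $x_\mu$ crosses from $k$ to $k+1$ as often as it crosses back, up to one crossing. Any limit $\pi$ of its distribution over visits to $\mu$ must therefore satisfy

$$\pi(k)\,\Phi(-\omega_\mu-gk)=\pi(k+1)\,\Phi(\omega_\mu+gk+g),$$

which is Eq. (4). The exponential tail and the bound $|\mathbb E[A\mid x,\mu]|\le CD(1+|x_\mu|)$ give convergence of the first two moments. This proves Eq. (5) and the Gaussian mixture law. The limiting process is a locally Markov walk in the sense of Ref. [15].

For Eq. (6), note that $\pi_\omega$ gives mass $1/2$ to each parity, so the variance of $k$ is at least $1/4$. Under $\pi_\omega$, stationarity of $y^2$ and $|y|^3$, where $y=\omega+gk$, gives

$$\mathbb E\,y\psi(y)=g/2,\qquad \mathbb E\,y^2|\psi(y)|\le g\,\mathbb E|y|+g^2 .$$

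Since $y^2\le C(y\psi(y)+y^2|\psi(y)|)$, we obtain $\mathbb Ey^2\le C(g+g^2)$ uniformly in $\omega$. This completes the proof of Result 1.

We now turn to constant $\theta$, with $s=2$ and $\varepsilon=1-2\theta$. Let $\xi_i$ be half the difference of agent $i$'s two strategies. Its entries are independent, and equal $0$ with probability $1/2$ and $\pm1$ with probability $1/4$ each. Given $x$ and $\mu$, the sum $A$ has mean $D\omega_\mu+\varepsilon\sum_i\xi_i^\mu\operatorname{sgn}(\xi_i\cdot x)$. Its variance is at least $(1-\varepsilon^2)\sum_i(\xi_i^\mu)^2$.

This variance bound proves Result 2(a) when $\varepsilon\to0$. If $\varepsilon$ stays away from zero, the mean is $O(\sqrt N)$ when $x_\mu=0$. Otherwise it has the sign of $x_\mu$ and modulus at least $\varepsilon2^{-P}N-O(\sqrt N)$. Almost every departure of $x_\mu$ from zero is then reversed at the next visit. Each of the two cases occupies half the steps, up to $o(1)$, so $\sigma^2$ is of order $N^2$. Passing to subsequences proves Result 2(a) in general.

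For the remaining results, let $\xi$ be an auxiliary vector with the law of $\xi_i$, and define

$$\begin{aligned}H(x)&=\sqrt{\pi P}\;\mathbb E_\xi|\xi\cdot x|, & f_\mu(x)&=\sqrt{\pi P}\;\mathbb E_\xi[\xi_\mu\operatorname{sgn}(\xi\cdot x)],\\ V(x)&=\omega\cdot x+\zeta H(x), & y_\mu(x)&=\omega_\mu+\zeta f_\mu(x).\end{aligned}$$

Convex potentials like $V$ are familiar from Ref. [6]. Write $y_t=y_{\mu_t}(x_t)$. At fixed $m$, the empirical law of the $\xi_i$ converges to that of $\xi$. Uniformly in the state, we therefore have

$$\mathbb E[b_t\mid\text{past}]=-\psi(y_t)+o(1),\qquad 8\sigma^2/N=1+\langle y^2\rangle-\langle y\rangle^2+o(1). \tag{10}$$

Here and below, $o(1)$ refers to $N\to\infty$. Since $\xi\cdot x$ is an integer, we also have the exact identity

$$V(x_{t+1})-V(x_t)=b_ty_t+q_t,\qquad q_t=\zeta\sqrt{\pi P}\;\mathbb P_\xi(\xi\cdot x_t=0,\ \xi_{\mu_t}\ne0). \tag{11}$$

The term $q_t$ measures the agents whose strategies are tied.

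We take $m$ large and $\omega$ typical. This means that $\|\omega\|_\infty\le2\sqrt m$, and that the averages over $\mu$ of the finitely many functions of $\omega_\mu$ used below lie within $P^{-1/3}$ of their Gaussian means. These conditions hold with probability tending to one. Until further notice, $\zeta\le1-m^{-4}$ and $\delta=1-\zeta$. Constants depend only on a positive lower bound for $\zeta$.

The definitions and the Khinchin, Berry–Esseen and Bessel inequalities give

$$\begin{gathered}H(u)\ge c\sqrt P\|u\|,\qquad \big|H(u)-\sqrt P\|u\|\big|\le C\sqrt P\|u\|_\infty,\\ |u\cdot f(x)|\le H(u),\qquad \|f(x)\|^2\le\pi P/2.\end{gathered} \tag{12}$$

Put $W_\mu=\xi\cdot x-\xi_\mu x_\mu$. Then $f_\mu$ has the sign of $x_\mu$, and

$$|f_\mu|=\tfrac12\sqrt{\pi P}\;\mathbb P_\xi(-|x_\mu|<W_\mu\le|x_\mu|),\qquad c\sqrt P\,\frac{|x_\mu|}{\|x\|}\le|f_\mu|\le C\sqrt P\,\frac{\|x\|_\infty}{\|x\|}. \tag{13}$$

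The upper bound follows from Berry–Esseen. For the lower bound, write $W_\mu$ as the difference of two independent copies of a centred variable with variance at most $\|x\|^2/4$. Cover $[-\|x\|,\|x\|]$ by at most $3\|x\|/|x_\mu|$ half-open intervals of length $|x_\mu|$. By Chebyshev and Cauchy–Schwarz, the two copies share an interval with probability at least $c|x_\mu|/\|x\|$.

We also need the following bound. If $\|w\|_\infty\le C\sqrt m$ and $\|w\|\le C\sqrt P$, then

$$|w\cdot x|\le\big(\|w\|/\sqrt P+C\sqrt m\,P^{-1/4}\big)H(x). \tag{14}$$

To see this, separate the entries of $x$ that exceed $P^{-1/4}\|x\|$ in modulus. They have $\ell^1$ norm at most $P^{1/4}\|x\|$, so they contribute only to the error term. To the remaining vector $x'$, apply Cauchy–Schwarz, Eq. (12) and Jensen's inequality $H(x')\le H(x)$.

The proof of Result 2(b) has three stages. We show that $V$ drifts downward whenever many coordinates of $x$ are large. We then show that the game eventually stays in such states. Finally we read off the volatility from Eq. (11).

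For the first stage, put $n=m^{48}$. Call $x$ *spread* if at least $\kappa P$ of its coordinates have modulus at least $n$. For a suitable constant $\kappa\le1/10$, every $x$ with $V(x)\le-n\|\omega\|_1$ is spread. Indeed, if $S$ is the set of these coordinates, then

$$n\|\omega\|_1+c\sqrt P\|x\|\le-\omega\cdot x\le n\|\omega\|_1+\|\omega_S\|\|x\| .$$

Together with $\sum_\mu\omega_\mu^4\le4P$, this forces $|S|\ge\kappa P$.

Consider a window of $n$ steps that starts at a spread state. Let $r$ count the steps whose history has already occurred in the window. For every path and every integer $j$, we claim that

$$\sum_{t<n}\mathbb P_\xi(\xi\cdot x_t=j)\le C\,(n^{3/4}+r)/\sqrt P. \tag{15}$$

Split $\xi\cdot x_t$ into the part $Z_t$ from the histories visited in the window and a part that is constant in time. Condition on the entries of $\xi$ that determine $Z_t$. The sum can equal $j$ only if the constant part lies in a given interval of length $2n$. By Littlewood–Offord this has probability at most $C/\sqrt P$. The number of hits is then at most $\ell$, the largest number of times that $Z_t$ takes a single value.

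If $t'-t>4r$, at least $(t'-t)/2$ histories occur exactly once between $t$ and $t'$. Hence $\mathbb P_\xi(Z_t=Z_{t'})\le C/\sqrt{t'-t}$, and the expected number of such coincidences is at most $Cn^{3/2}$. A value taken $\ell$ times produces at least $(\ell-4r-1)_+^2/2$ of them. Thus $\mathbb E_\xi\ell\le4r+Cn^{3/4}$, which proves Eq. (15).

We next bound $r$ in terms of

$$\Lambda=\mathbb E\sum_{t<n}y_t\psi(y_t).$$

For random histories, $\mathbb Er\le n^2/P\le1$. For real histories, fix a large constant $y_0$ and call a step *wild* if $|y_t|>y_0$. The expected number of wild steps is at most $2\Lambda/y_0$. At every other step, both outcomes have probability at least $p=\Phi(-y_0)/2$.

A repeat at time $t\ge m$ requires the preceding $m$ outcomes to copy earlier ones, at one of at most $n$ shifts. For a given shift, the probability that they do so while at least half of those steps are not wild is at most $(1-p)^{m/2}$. The number of times preceded by at least $m/2$ wild steps among the last $m$ is at most twice the number of wild steps. Hence, for large $m$,

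$$\mathbb Er\le m+n^2(1-p)^{m/2}+4\Lambda/y_0\le2m+4\Lambda/y_0 .$$

Put $u_t=\sqrt P\,\mathbb P_\xi(|\xi\cdot x_t|\le m)$. Choosing $y_0$ large enough, we obtain from Eq. (15)

$$\mathbb E\sum_{t<n}q_t\le\tfrac12\Lambda+Cn^{3/4},\qquad \mathbb E\sum_{t<n}u_t\le Cm(\Lambda+n^{3/4}). \tag{16}$$

For random histories the term $\Lambda/2$ can be omitted.

It remains to bound $\Lambda$ from below. Let $\chi_\nu(x)=\min\{y_\nu(x)^2,1\}$. By Eq. (12), $\omega\cdot y(x)\ge\|\omega\|^2-\zeta H(\omega)\ge\delta P/2$ for every $x$. Treating $|y_\nu|\le1$ and $|y_\nu|>1$ separately, Cauchy–Schwarz gives $\omega\cdot y\le C(mP\sum_\nu\chi_\nu)^{1/2}$. The uniform average of $\chi_\nu$ is therefore at least $c\delta^2/m$.

Given the past at time $t$, the real history $\mu_{t+m}$ consists of the next $m$ outcomes. An outcome with mean $\bar b$ has relative entropy at most $\bar b^2$ with respect to a fair coin, and $\psi(y)^2\le y\psi(y)$. The entropy inequality $\mathbb E F\le\text{(relative entropy)}+\log\mathbb E_{\rm uniform}e^F$, applied to $F=-\chi$, then gives

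$$\mathbb E\,\chi_{\mu_{t+m}}(x_t)\ge c\delta^2/m-\sum_{j<m}\mathbb E\,y_{t+j}\psi(y_{t+j})-o(1).$$

For random histories this is immediate.

Between times $t$ and $t+m$, the sign of $\xi\cdot x$ can change only if $|\xi\cdot x_t|\le m$. Every $\chi_\nu$ thus changes by at most $8u_t$. Sum over $t<n-m$, and use $\min\{y^2,1\}\le Cy\psi(y)$ and Eq. (16). The result is

$$\Lambda\ge cn\delta^2/m^2-Cn^{3/4}.$$

Now $\delta^2/m^2\ge m^{-10}$, whereas $n^{-1/4}=m^{-12}$. From every spread state, Eqs. (10), (11) and (16) therefore give

$$\mathbb E[V(x_n)-V(x_0)]\le-c_0n,\qquad c_0=c\,\delta^2/m^2. \tag{17}$$

For the second stage, fix $m$, a large $N$ and the strategy allocation. Constants in this stage may depend on all three. Since $y$ is bounded, both outcomes always have probability bounded away from zero. The same holds for any admissible path of bounded length.

By Eq. (17) and Azuma's inequality, there is a number $M$ with the following property. Started in the set $\{V\le-M\}$, the game stays spread forever with probability at least $1/2$. This set can be reached from any state. Indeed $V(-\omega)<0$, so $V(d)<0$ for some integer vector $d$, and we can repeat a $d$-circuit and use the subadditivity of $V$.

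We must show that the set is reached *almost surely*. We use the fluid-limit method [16]. Take starting points with $\|x_0\|_\infty=R\to\infty$, and let $X(\tau)$ be a subsequential limit in law of $x_{\lfloor R\tau\rfloor}/R$. It is 1-Lipschitz. Martingale fluctuations vanish in this limit, so drift bounds valid in an open cone pass to $X$. We claim that

$$\frac{d}{d\tau}V(X(\tau))\le-c\quad\text{for almost every }\tau\text{ with }X(\tau)\ne0. \tag{18}$$

Let $S$ be the support of $X(\tau)$. Nearby points lie in the open cone

$$\mathcal C_S=\Big\{x:\ \min_{\nu\in S}|x_\nu|>P\max_{\nu\notin S}|x_\nu|\Big\}.$$

There are three cases, separated by $\kappa P$ and by an absolute constant $L_0$ chosen below.

*(i) $|S|\ge\kappa P$.* The game is spread near this time, so Eq. (17) applies.

*(ii) $1\le|S|<L_0$.* Let $\mu\in S$. The event that the other entries of $\xi$ on $S$ vanish shows, by Eq. (13), that $|f_\mu|\ge\sqrt{\pi P}\,2^{-L_0}$ in $\mathcal C_S$. For large $m$ this gives $\zeta|f_\mu|\ge|\omega_\mu|+1$. Each history is visited at a positive rate, so $X_\mu$ moves toward zero at a positive speed. At almost every such time, the coordinates outside $S$ have zero velocity. The same event shows that, for vectors supported on $S$, moving $X_\mu$ toward zero lowers $V$ at rate at least 1. This gives Eq. (18).

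*(iii) $L_0\le|S|<\kappa P$.* We show that this case occurs at only countably many times. Let $G$ be the set of $\mu\notin S$ with $|\omega_\mu|\ge1$. Since $\mathbb P(|Z|\ge1)>0.31$, we have $|G|\ge P/5$. For $\mu\in G$, put $z_\mu=-\operatorname{sgn}(\omega_\mu)x_\mu$, and let $z=\min_Gz_\mu$.

In $\mathcal C_S$, a visit to $\mu\in G$ raises $z_\mu$ with probability above $2/3$ whenever $z_\mu\le\max\{0,2z\}$. For $z_\mu\le0$ this holds because $f_\mu$ does not oppose $\omega_\mu$. For $0<z_\mu\le2z$, the event $|W_\mu|\le z_\mu$ requires $|\xi_S\cdot x_S|<\min_S|x_\nu|$, which has probability $O(L_0^{-1/2})$. Given $\xi_S$, the event has probability $O(P^{-1/2})$, because all coordinates in $G$ have modulus at least $z_\mu/2$. Both implied constants are absolute. We can therefore choose $L_0$ so that $|f_\mu|\le1/2$, and $\Phi(1/2)>2/3$ gives the assertion.

Now define

$$\varphi=\sum_{\mu\in G}2^{-z_\mu/2},\qquad U=-2\log_2\varphi .$$

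Then $|U-z|\le2m$, and $U$ changes by at most 1 per step. Let $J$ be the length of a circuit that raises every $z_\mu$. From any state, $U$ increases by at least 1 in $J$ steps with probability bounded below.

If $|z|$ is large, the coordinates with $z_\mu\le z+|z|/2$ satisfy the condition above throughout these $J$ steps. Each visit to one of them multiplies its term in $\varphi$ by less than $0.95$ on average. The lowest coordinate carries at least $1/P$ of $\varphi$ and is visited with probability bounded below. The other terms total at most $P2^{J/2-|z|/4}\varphi$. Thus $\varphi$ contracts in expectation, and by Jensen's inequality $U$ has a positive drift outside a bounded interval.

Let $h$ be increasing and convex, equal to $e^{\lambda U}$ on a $J$-neighbourhood of that interval and linear beyond it. For large $\lambda$, the function $h(U)$ has a uniformly positive $J$-step drift throughout $\mathcal C_S$. Hence the rescaled limit of $z$ is strictly increasing while $X$ stays in $\mathcal C_S$. This limit vanishes whenever the support of $X$ equals $S$, so such times are isolated. This settles case (iii) and proves Eq. (18).

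Choose a large time $\tau_1$. If $X$ does not vanish on $[0,\tau_1]$, then Eq. (18) gives $V(X(\tau_1))\le-1$. Otherwise, integrating from the last zero gives $V(X(\tau_1))\le-c\|X(\tau_1)\|_\infty$. Consequently, from any state of large norm $R$, the following holds after $\tau_1R$ steps with probability close to one: either the norm has halved, or $V\le-M$.

The norm cannot grow by more than a factor $1+\tau_1$ in that time. So $\log\|x\|_\infty$, sampled in this way, has negative drift until the game enters $\{V\le-M\}$ or a fixed finite set. From the finite set it enters $\{V\le-M\}$ with probability bounded below. The set is therefore reached almost surely from every state. Each entry has probability at least $1/2$ of leaving the game spread forever. By Eq. (17), almost surely,

$$x_t\text{ is spread}\quad\text{and}\quad V(x_t)\le-c_0t/2\qquad\text{for all large }t. \tag{19}$$

For the third stage, constants again depend only on a lower bound for $\zeta$. We use a comparison of the kind employed in regret bounds [17]. Suppose that a vector $\hat\eta$ satisfies $V(x)\ge\hat\eta\cdot x$ for all $x$. Summing Eq. (11) and using Eqs. (1) and (10) gives

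$$\langle(y-\hat\eta_\mu)\,\psi(y)\rangle\le\langle q\rangle+o(1). \tag{20}$$

Take $\hat\eta_\mu$ to be $\omega_\mu$ truncated to $[-C\delta,C\delta]$. For large enough $C$ we have $\|\omega-\hat\eta\|\le\zeta(1-\delta/2)\sqrt P$, so Eq. (14) shows that $V(x)\ge\hat\eta\cdot x$. Equations (16) and (19) give $\langle q\rangle\le\frac12\langle y\psi(y)\rangle+Cm^{-12}$. Since $\langle|\psi(y)|\rangle^2\le\langle y\psi(y)\rangle$, Eq. (20) yields

$$\langle y\psi(y)\rangle\le C\delta^2. \tag{21}$$

To convert this into a bound on $\langle y^2\rangle$, we must exclude rare large values of $y$. Equation (19) and $V(x)\ge-C\delta\|x\|_1$ give the lower bound in

$$\frac{c\,\delta t}{m^2\sqrt P}\le\|x_t\|\le\frac{C\sqrt m\,t}{\sqrt P}.$$

The upper bound holds because $V<0$ implies $c\sqrt P\|x_t\|\le-\omega\cdot x_t\le2\sqrt m\,t$.

By Eq. (13), a coordinate with $|x_\mu|\ge Cmt/P$ then has $\zeta|f_\mu|\ge|\omega_\mu|+1$. It moves toward zero with probability above $2/3$ at each visit. Its excursions above this level have height $O(\log t)$, so eventually $\|x_t\|_\infty\le Cmt/P$. The upper bound in Eq. (13) now gives

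$$\|f(x_t)\|_\infty\le Cm^3/\delta\qquad\text{for all large }t. \tag{22}$$

Finally, $y^2\le C(1+|y|)\,y\psi(y)$, so Eqs. (21) and (22) imply $\langle y^2\rangle\le Cm^3\delta$. Setting $\delta=m^{-4}$ and using Eq. (10) proves Result 2(b).

We finish with Result 3. Fix $\zeta<1$, and let $\eta_\mu$ solve $\eta_\mu+\gamma\psi(\eta_\mu)=\omega_\mu$. By Eq. (14), the vector $\hat\eta=\eta+(\omega-\eta)/m$ is admissible in Eq. (20). It differs from $\eta$ by at most $\gamma/m$ in each entry. For random histories $\langle q\rangle\le Cm^{-12}$, so

$$\langle(y-\eta_\mu)\,\psi(y)\rangle\le o_m(1),$$

where $o_m(1)$ tends to zero as $m\to\infty$. On the other hand, Eqs. (8) and (12) give, for every $x$,

$$\sum_\mu\psi(\eta_\mu)\,(y_\mu(x)-\eta_\mu)\ge\gamma\|\psi(\eta)\|^2-\zeta H(\psi(\eta))\ge-P\,o_m(1).$$

A random history is uniform and independent of $x_t$, so we may subtract to obtain

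$$\langle(y-\eta_\mu)(\psi(y)-\psi(\eta_\mu))\rangle\le o_m(1).$$

Since $\psi$ is strictly increasing, the long-run distribution of $y-\eta_\mu=\zeta f_\mu+\gamma\psi(\eta_\mu)$ concentrates at zero.

This convergence also holds in mean square. From $\|f\|^2\le H(f)$ and Eq. (12) we get $\|f\|\le\sqrt P+C\|f\|_\infty$. Equation (22) then gives $\langle\zeta^2f_\mu^2\rangle\le\zeta^2+o_m(1)$, and $\zeta^2$ is the second moment of the bounded limit $-\gamma\psi(\eta)$. Hence $\langle y^2\rangle\to\mathbb E\eta^2$ and $\langle y\rangle\to\mathbb E\eta=0$, which proves Eq. (8).

For fixed $\zeta>1$, Eqs. (12) and (14) give $x\cdot y(x)=V(x)\ge c\sqrt P\|x\|$. Therefore $\|y(x)\|\ge c_1\sqrt P$ for every $x$, including $x=0$, where $y=\omega$. Suppose that over a long run of $t$ steps, $y$ has mean $\bar y$ and variance at most $\rho^2$, with $\rho$ small. Then $c_1/2\le|\bar y|\le C$.

At some time $t'\in[t/2,t]$ we have $\|y(x_{t'})-\bar y\mathbf 1\|\le C\rho\sqrt P$. Summing the drift in Eq. (10) gives $\|Px_{t'}/t'+\psi(\bar y)\mathbf 1\|\le C\rho\sqrt P$. For small $\rho$ these two bounds make $x_{t'}\cdot y(x_{t'})$ negative, which is impossible. The variance of $y$ is thus bounded below, and Result 3 follows from Eq. (10).

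In summary, the volatility of the crowded MG with Boltzmann noise is given exactly by Eqs. (4) and (5), for real as well as random histories. With constant $\theta$, the best that noise can achieve at large memory is half the coin-toss variance. These results are asymptotic: we give no useful finite-size error and no bound on the time needed to reach the regime of Eq. (19). For constant $\theta$, the exact curve remains open for $\zeta>1$ and, with real histories, away from the minimum.

&nbsp;

[1] D. Challet and Y.-C. Zhang, Physica A **246**, 407 (1997).

[2] A. Cavagna, Phys. Rev. E **59**, R3783 (1999).

[3] A. Cavagna, J.P. Garrahan, I. Giardina and D. Sherrington, Phys. Rev. Lett. **83**, 4429 (1999).

[4] M. Hart, P. Jefferies, P.M. Hui and N.F. Johnson, *Crowd-Anticrowd Theory of Multi-Agent Market Games*, arXiv preprint (August 2000).

[5] M. Hart, P. Jefferies, N.F. Johnson and P.M. Hui, cond-mat/0006141.

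[6] M. Marsili and D. Challet, cond-mat/0102257.

[7] A.C.C. Coolen, J.A.F. Heimel and D. Sherrington, cond-mat/0106635.

[8] A.C.C. Coolen and J.A.F. Heimel, cond-mat/0107600.

[9] A.C.C. Coolen, cond-mat/0410335.

[10] G. Acosta, I. Caridi, S. Guala and J. Marenco, arXiv:1101.5828; K. Wawrzyniak and W. Wiślicki, arXiv:1112.0210.

[11] K.H. Ho, W.C. Man, F.K. Chow and H.F. Chau, cond-mat/0411554.

[12] D. Challet and M. Marsili, cond-mat/0004196; P. Jefferies, M. Hart and N.F. Johnson, cond-mat/0103259.

[13] L.H.Y. Chen, L. Goldstein and Q.-M. Shao, *Normal Approximation by Stein's Method* (Springer, 2011).

[14] P. Erdős, Bull. Amer. Math. Soc. **51**, 898 (1945).

[15] R. Kaiser, L. Levine and E. Sava-Huss, arXiv:2412.13766.

[16] J.G. Dai, Ann. Appl. Probab. **5**, 49 (1995).

[17] N. Cesa-Bianchi and G. Lugosi, *Prediction, Learning, and Games* (Cambridge University Press, 2006).
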